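# The sharp Sobolev range for the inhomogeneous biharmonic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $iu_t+\Delta^2u\pm|x|^{-b}|u|^\alpha u=0$ on $\mathbb R^N$, for all $N\ge1$ and $0<b<\min\{N,4\}$. We prove local well-posedness in $H^s$ for $\max\{0,s_c\}\le s<N/2+4-b$, where $s_c$ is the scaling index, and small data scattering when $s_c\ge0$. A smoothness condition on the nonlinearity is needed only if $s>4$ and $\alpha$ is not an even integer. The upper bound is at least two derivatives above the best previous one, and it is optimal: for $s\ge N/2+4-b$, an open dense set of data has no solution in $C([0,T];H^s)$. The same proof gives the sharp bound $s<N/2+2-b$ for the second-order equation.

## 1. Introduction

Let $N\ge1$, $m\in\{2,4\}$, $0<b<\min\{N,m\}$, $\alpha>0$ and $\lambda=\pm1$. With $|D|=\sqrt{-\Delta}$, consider
$$
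i\partial_tu+|D|^mu+F(u)=0,\quad u(0)=\phi,\qquad F(u)=|x|^{-b}f(u),\quad f(z)=\lambda|z|^\alpha z. \tag{1}
$$
For $m=4$ this is the inhomogeneous biharmonic NLS. For $m=2$ it is the usual inhomogeneous NLS with time reversed. Put
$$
s_c=\frac N2-\frac{m-b}{\alpha},\qquad \sigma=\max\{s_c,0\},\qquad s^*=\frac N2+m-b .
$$
The scaling $u_\mu(t,x)=\mu^{(m-b)/\alpha}u(\mu^mt,\mu x)$ preserves the equation and multiplies the $\dot H^s$ norm of the data by $\mu^{s-s_c}$.

### Previous results

For $m=4$ the following is known.

* Guzmán and Pastor [GP] proved local well-posedness in $H^2$ for $N\ge3$, $b<\min\{N/2,4\}$, $\alpha>2(1-b)/N$ and $s_c<2$. They proved small data scattering in part of the range $0<s_c<2$.
* Liu and Zhang [LZ] treated the subcritical problem for $0<s\le2$ and $b<\min\{N/2,4\}$, in all dimensions and with no lower bound on $\alpha$.
* An, Ryu and Kim [ARK1, ARK2] reached the widest range I know of,
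$$s<\min\{N/2+2,\ 3N/2\}-b,$$
in the subcritical case and under regularity assumptions on $f$. Continuous dependence is studied in [AJK].
* The critical case $s=s_c$ is treated in [ARK3, JAK], again with $s<N/2+2-b$ and regularity assumptions on $f$. The energy-critical local theory of [GKX], for $\dot H^2$ data, assumes $5\le N\le11$ and $b\le\min\{\frac8{N-2},\frac{12-N}2\}$.

For $m=2$, Campos, Correia and Farah [CCF] proved well-posedness for $s+b<\min\{N,N/2+1\}$. Bai, Campos and Ning [BCN] record the remaining range, up to $s+b<N/2+2$, as open. For $N=1$ and even $\alpha$, they prove well-posedness just below $s=5/2-b$ and show that the flow is not smooth at that exponent.

At the single exponent $s=m/2>s_c$, the full range of $b$ is accessible to the energy method (see [GS] for $m=2$). I claim no novelty for local existence there.

### Results

We distinguish two cases throughout.

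* **Case I: $s_c<m/2$.** Let
$$r=\frac{N(\alpha+2)}{N-b},\qquad \frac mq=\frac{\alpha s_c+m}{\alpha+2},\qquad \frac ma=\frac mq-\sigma,\qquad Y=L^a_tL^{r,2}_x .$$
Here $L^{r,2}$ is the Lorentz space. Since $\sigma<m/q<m/2$, we have $2<q\le a<\infty$.
* **Case II: $s_c\ge m/2$.** Then $N>m$. Let
$$r=\frac{2N}{N-m},\qquad q=2,\qquad a=\infty,\qquad Y=L_t^\infty L_x^{N\alpha/(m-b)}.$$

In both cases $m/q+N/r=N/2$. Write $U(t)=e^{it|D|^m}$ and $\mathcal DH(t)=i\int_0^tU(t-t')H(t')\,dt'$.

A *solution* on an interval $I\ni0$ is a function $u\in C(I;H^\sigma)$ such that $1_Ju\in Y$ for every compact $J\subset I$ and $u=U(t)\phi+\mathcal DF(u)$. By Sobolev embedding, the condition $1_Ju\in Y$ is automatic if $u\in C(I;H^s)$ with $s\ge\max\{\sigma,m/2\}$. For such $s$, the uniqueness below is therefore unconditional.

Set
$$
\bar s=\begin{cases}s^*,&\alpha\in2\mathbb N,\\ \min\{s^*,\ m(\alpha+1),\ m+\alpha+1\},&\text{otherwise.}\end{cases}
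$$

**Theorem 1.** *Let $\sigma\le s<\bar s$ and $\phi\in H^s(\mathbb R^N)$.*

(a) *Problem (1) has a unique maximal solution $u$. It belongs to $C(I_{\max};H^s)$, and the open interval $I_{\max}$ does not depend on $s$.*

(b) *If $\phi_n\to\phi$ in $H^s$ and $J\subset I_{\max}$ is compact, then the solutions $u_n$ exist on $J$ for large $n$, and $u_n\to u$ in $C(J;H^s)$.*

(c) *If $s>s_c$, the existence time is bounded below in terms of $\|\phi\|_{H^s}$.*

(d) *If $s_c\ge0$, there is $\varepsilon_0=\varepsilon_0(N,m,b,\alpha,s)>0$ such that the following holds whenever $\|\phi\|_{\dot H^{s_c}}\le\varepsilon_0$. The solution is global, $\sup_t\|u(t)\|_{H^s}\lesssim\|\phi\|_{H^s}$, and $U(-t)u(t)$ converges in $H^s$ as $t\to\pm\infty$.*

(e) *The mass is conserved. If $s\ge m/2$, so is the energy*
$$\mathcal H(u)=\tfrac12\big\||D|^{m/2}u\big\|_2^2+\tfrac{\lambda}{\alpha+2}\int|x|^{-b}|u|^{\alpha+2}\,dx.$$

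**Theorem 2.** *Let $u$ be a bounded continuous function on $[0,T]\times\mathbb R^N$ that solves the equation in the sense of distributions, with $u(0,0)\ne0$. Then*
$$u\notin L^1\big(0,T;H^{m-b+N/z,\,z}\big)\qquad\text{for every }1<z<\infty .$$
*In particular, if $s\ge s^*$, $\phi\in H^s$ and $\phi(0)\neq0$, then (1) has no solution in $C([0,T];H^s)$ for any $T>0$.*

### What is new

1. For $m=4$, the upper limit $\min\{N/2+2,3N/2\}-b$ is replaced by the optimal one, $N/2+4-b$. Whenever $\bar s=s^*$, the two theorems give a complete answer:
$$\text{for }s\ge\sigma,\quad\text{(1) is locally well-posed in }H^s\iff s<s^*.$$
This covers every even $\alpha$, every $\alpha$ when $b\ge N/2$, and every $\alpha\ge(8-2b)/N$ when $N\le5$.
2. For $s\le4$ there is no lower bound on $\alpha$, even in the critical case. Since always $\bar s>m/2$, the biharmonic equation is locally well-posed in $H^2$ for all $N\ge1$, $0<b<\min\{N,4\}$ and $(N-4)\alpha\le8-2b$. Small data scatter if also $\alpha\ge(8-2b)/N$. This includes the energy-critical problem for all $N\ge5$ and $0<b<4$.
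3. For $m=2$, the range left open in [CCF, BCN] is settled in all dimensions whenever $\bar s=s^*$, in particular for all even $\alpha$. At the endpoint we obtain nonexistence.

When $\bar s<s^*$, the range $\bar s\le s<s^*$ is not decided here. Nor do I consider $s<\sigma$.

The solutions of [GP] also lie in $L^{\tilde q}_tH^{2,\tilde r}_x$ for all admissible pairs $(\tilde q,\tilde r)$. That property cannot hold in our whole range. Take $m=4$, $4\le N\le7$, $N/2<b<4$, and Schwartz data with $\phi(0)\ne0$. Theorem 1 with $N/2<s<s^*$ gives a bounded continuous solution. Theorem 2 shows that it is not in $L^1_tH^{2,\tilde r}_x$ when $\tilde r$ is close to the admissible endpoint.

### Method

We measure regularity in time on the whole line, but regularity at spatial frequency $2^k$ only on time intervals of length $2^{-mk}$. The weight is then never differentiated in the region $|x|<2^{-k}$. A time cutoff destroys smallness when $s_c\ge m$, and we avoid this by perturbing around a high Picard iterate.

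Trading space derivatives for time derivatives goes back to Kato [Ka] and, for fractional orders, to Pecher [Pe]; see also [NW, Wa]. Lorentz spaces were applied to the weight in [AT]. Frequency envelopes are due to Tao [Ta]. The splitting of $F(u)$ into $F(P_{\le k}u)$ and a remainder also appears in [BCN]. The proof of energy conservation follows the mollification idea of [CET].

## 2. Function spaces

Fix $\beta$ with $s<\beta<\bar s$. Let $p=\alpha+1$ if $\alpha\notin2\mathbb N$. Otherwise let $p$ be an integer larger than $\max\{\alpha+1,\beta\}$. We can then fix $\nu\in(0,p)$ and $\epsilon>0$ such that
$$
\beta<m\nu,\qquad \beta+\alpha\epsilon<\min\{s^*,\,m+\nu\}. \tag{2}
$$
Implicit constants may depend on all these parameters.

Define, on $\mathbb R\times\mathbb R^N$,
$$S=L^\infty_tL^2_x\cap L^q_tL^{r,2}_x,\qquad \mathcal N=L^1_tL^2_x+L^{q'}_tL^{r',2}_x .$$
The bound $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-N/m}$ (see [BKS] for $m=4$) and [KT, Theorem 10.1] give the Strichartz estimates
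$$
\|U(t)\phi\|_S\lesssim\|\phi\|_2,\qquad \Big\|\int_{t_0}^tU(t-t')H(t')\,dt'\Big\|_S\lesssim\|H\|_{\mathcal N}\quad(-\infty\le t_0<\infty).
$$
Both functions are continuous in $t$ with values in $L^2$. See also [DK, Section 2].

For $0<T\le1$, put $\rho_T(t)=\langle t/T\rangle^{-L}$ with $L=\beta+2$, and
$$
\|y\|_{Y_T}=\inf_{y=y_1+y_2}\Big(T^{\frac{\sigma-s_c}m}\|y_1\|_Y+T^{\frac{m-b}{m\alpha}}\|y_2\|_{L^\infty_{t,x}}\Big)\le\|y\|_Y .
$$
All these norms depend only on the absolute value of the function, and they are invariant under translations in $t$ and $x$. Hence convolution with an $L^1$ kernel, in either variable, is bounded in each of them.

**Lemma 3.** *We have*
$$
\big\|\rho_T|x|^{-b}|y|^\alpha e\big\|_{L^{q'}L^{r',2}}\lesssim T^{\alpha(\sigma-s_c)/m}\|y\|_Y^\alpha\|e\|_{L^qL^{r,2}}, \tag{3}
$$
$$
\big\|\rho_T|x|^{-b}|y|^\alpha e\big\|_{\mathcal N}\lesssim\|y\|_{Y_T}^\alpha\|e\|_S. \tag{4}
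$$
*One may replace $\rho_T$ by any translate, hence by $1_J$ with $|J|\le2T$. If $s_c\ge0$, then (3) also holds without $\rho_T$.*

*Proof.* Let $r_0=r$ in Case I and $r_0=N\alpha/(m-b)$ in Case II. In both cases
$$
\frac bN+\frac\alpha{r_0}+\frac1r=\frac1{r'},\qquad \frac{\alpha(\sigma-s_c)}m+\frac\alpha a+\frac1q=\frac1{q'}. \tag{5}
$$
Since $|x|^{-b}\in L^{N/b,\infty}$, Hölder's inequality in Lorentz spaces gives (3).

For (4) it remains to show that $\|\rho_T|x|^{-b}e\|_{\mathcal N}\lesssim T^{1-b/m}\|e\|_S$. On $|x|\ge T^{1/m}$, use the $L^1L^2$ norm. On $|x|<T^{1/m}$, let $1/z=1-2/r$, so that $N/z=2m/q>b$ by (5). There the weight has $L^z$ norm $\lesssim T^{2/q-b/m}$. Hölder's inequality in $L^{q'}L^{r',2}$ contributes the further factor $T^{1-2/q}$. ∎

In particular,
$$
\|\rho_T(F(u)-F(v))\|_{\mathcal N}\lesssim(\|u\|_{Y_T}+\|v\|_{Y_T})^\alpha\|u-v\|_S. \tag{6}
$$

Fix an even $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For $k\ge1$ let
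$$P_{\le k}=\varphi(2^{-k}|D|),\qquad Q_{\le k}=\varphi(2^{1-mk}D_t).$$
For $k\le0$ let $P_{\le k}=Q_{\le k}=0$. Put $P_{>k}=1-P_{\le k}$ and $Q_{>k}=1-Q_{\le k}$. For $k\ge0$ define
$$
[u]_k=\|Q_{>k}u\|_S+\sup_{|J|=2^{-mk}}\|1_JP_{>k}u\|_S,
$$
$$
\{H\}_k=\|Q_{>k}H\|_{\mathcal N}+\sup_{|J|=2^{-mk}}\|1_JP_{>k}H\|_{\mathcal N},
$$
where $J$ ranges over time intervals. Note that $\|P_{>k}u\|_{L^\infty L^2}\le[u]_k\lesssim\|u\|_S\le[u]_0$.

An *envelope* is a nonnegative nonincreasing sequence $c=(c_k)_{k\ge0}$ such that $2^{\beta k}c_k$ is nondecreasing. Consecutive terms are then comparable. Sums of envelopes are envelopes, and so are the truncations $c^{(j)}_k=c_{\max\{k,j\}}$. Put
$$|c|_0=c_0,\qquad |c|_\tau=\Big(\sum_k2^{2k\tau}c_k^2\Big)^{1/2}\quad(\tau>0).$$
Each $\phi\in L^2$ has the envelope
$$c_k(\phi)=\big\|\min\{1,2^{-k}\langle\xi\rangle\}^\beta\,\hat\phi\big\|_2\ \ge\ \|P_{>k}\phi\|_2 .$$
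Summing geometric series gives $|c(\phi)|_\tau\approx\|\phi\|_{H^\tau}$ for $0\le\tau<\beta$.

Call a bounded set $\mathcal K\subset H^\tau$ *$\tau$-tight* if $\sup_{\phi\in\mathcal K}\|P_{>j}\phi\|_{H^\tau}\to0$ as $j\to\infty$. Compact subsets of $H^\tau$ are $\tau$-tight, and so are bounded subsets of $H^{\tau'}$ with $\tau'>\tau$. For a $\tau$-tight set with $0\le\tau<\beta$,
$$
\sup_{\phi\in\mathcal K}|c^{(j)}(\phi)|_\tau\to0\qquad(j\to\infty). \tag{7}
$$
Indeed, $c_k(\phi)\le C_n2^{-\beta k}+c_k(P_{>n}\phi)$ for every $n$. Hence $|c^{(j)}(\phi)|_\tau\lesssim C_n2^{-(\beta-\tau)j}+\|P_{>n}\phi\|_{H^\tau}$.

**Lemma 4.** *If $c$ is an envelope and $[u]_k\le c_k$ for all $k$, then*
$$\|P_{>j}u\|_{L^\infty H^\tau}\lesssim|c^{(j)}|_\tau\quad(j\ge0,\ \tau\ge0),\qquad \|u\|_Y\lesssim|c|_\sigma .$$

*Proof.* The first bound follows from $\|P_{>k}P_{>j}u\|_{L^\infty L^2}\le c_k^{(j)}$. In Case II it implies the second, by Sobolev embedding.

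In Case I with $\sigma=0$, we have $S\subset Y$. In Case I with $\sigma>0$, the bounds on $Q_{>k}u$ show that $u$ has norm $\lesssim|c|_\sigma$ in the Besov space $B^{\sigma/m}_{q,2}(\mathbb R;X)$, where $X=L^{r,2}$. Bernstein's inequality gives $B^{1/q-1/z}_{q,1}(\mathbb R;X)\subset L^z(\mathbb R;X)$ for $z\ge q$. Since $\sigma/m=1/q-1/a$ and $2<q<a<\infty$, real interpolation gives $B^{\sigma/m}_{q,2}\subset L^{a,2}\subset L^a$. ∎

## 3. Linear estimates

**Lemma 5.** *We have $[U(t)\phi]_k\lesssim c_k(\phi)$. If $c$ is an envelope and $\{H\}_k\le c_k$ for all $k$, then $[\mathcal DH]_k\lesssim c_k$ for all $k$.*

*Proof.* For $k\ge1$, we have $Q_{\le k}U(t)\phi=U(t)\varphi(2^{1-mk}|D|^m)\phi$. So only frequencies $|\xi|\ge2^{k-1}$ enter $[U(t)\phi]_k$. Thus, for all $k\ge0$,
$$[U(t)\phi]_k\lesssim\|P_{>k-2}\phi\|_2\lesssim c_k(\phi). \tag{8}$$

Let $W(t)=i\int_{-\infty}^tU(t-t')H(t')\,dt'$, so that $\mathcal DH=W-U(t)W(0)$. By (8) it suffices to prove $[W]_k\lesssim\{H\}_k$. For $k=0$ this is the Strichartz estimate, so let $k\ge1$.

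The map $H\mapsto W$ commutes with time translations. Therefore
$$\|Q_{>k}W\|_S\lesssim\|Q_{>k}H\|_{\mathcal N}. \tag{9}$$
Put $w=P_{>k}W$. Cover the interval between $t-h$ and $t$ by intervals of length $2^{-mk}$. The Strichartz estimate gives
$$\|w(t-h)-U(-h)w(t)\|_2\lesssim\langle2^{mk}h\rangle\{H\}_k .$$
Integrate in $h$ against the kernel of $Q_{\le k}$. The term $U(-h)w(t)$ produces $\varphi(2^{1-mk}|D|^m)w(t)$, which vanishes because $w(t)$ has spectrum in $|\xi|\ge2^k$. Hence $\|Q_{\le k}w\|_{L^\infty L^2}\lesssim\{H\}_k$.

Together with (9), this gives $\|w\|_{L^\infty L^2}\lesssim\{H\}_k$. Finally, for $|J|=2^{-mk}$,
$$\|1_Jw\|_S\lesssim\|w\|_{L^\infty L^2}+\|1_JP_{>k}H\|_{\mathcal N}\lesssim\{H\}_k.\qquad∎$$

From now on, $T=2^{-mk_0}$ with an integer $k_0\ge0$, and $\chi_T(t)=\varphi(t/T)$.

**Lemma 6.** *For all $k$, $\{\chi_TH\}_k\lesssim\|\rho_TH\|_{\mathcal N}$. For $k>k_0$,*
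$$
\{\chi_TH\}_k\lesssim\|\rho_TQ_{>k-1}H\|_{\mathcal N}+\sup_{|J|=2^{-mk}}\|1_JP_{>k}H\|_{\mathcal N}+2^{-\beta(k-k_0)}\|\rho_TH\|_{\mathcal N}.
$$

*Proof.* The first bound is clear, and $P_{>k}$ commutes with $\chi_T$. The product $(Q_{\le k-1}\chi_T)(Q_{\le k-1}H)$ has time frequencies $|\tau|<2^{m(k-1)+1}\le2^{mk-1}$, so $Q_{>k}$ annihilates it. Thus
$$Q_{>k}(\chi_TH)=Q_{>k}\big(\chi_T\,Q_{>k-1}H\big)+Q_{>k}\big((Q_{>k-1}\chi_T)\,Q_{\le k-1}H\big).$$
The last term vanishes if $k=1$. Otherwise $|Q_{>k-1}\chi_T|\lesssim2^{-\beta(k-k_0)}\rho_T$, because $\varphi$ is a Schwartz function. Also $\|\rho_TQ_{\le k-1}H\|_{\mathcal N}\lesssim\|\rho_TH\|_{\mathcal N}$, because $\rho_T(t)\lesssim\langle h/T\rangle^L\rho_T(t-h)$ and $2^{-m(k-1)}\le T$. ∎

## 4. Nonlinear estimates

We begin with a pointwise bound on $\mathbb R^d$. It will be used with $d=1$ in time and with $d=N$ in space.

Let $K_\mu(x)=\mu^d\langle\mu x\rangle^{-d-1}$. Let $Rg=g-\psi*g$, where $\psi$ is a fixed Schwartz function whose Fourier multiplier equals $1$ near the origin. Then $R$ annihilates polynomials. Put $\delta=\frac12\min\{\nu,1-\nu/p\}$.

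**Lemma 7.** *Let $v=\sum_jv_j$ be a finite sum. Assume that $v_j\in L^1(K_1dx)$ has spectrum in $|\xi|\le2\mu_j$, where the $\mu_j\le1$ are distinct powers of $2$. Set*
$$V_j=K_{\mu_j}*|v_j|,\qquad e=\sum_j\mu_j^\nu V_j,\qquad y=K_1*|v|+\sum_j\mu_j^\delta V_j .$$
*Then:*

(i) $|Rf(v)|\lesssim y^\alpha e$.

(ii) *If $\omega$ is smooth and $|\nabla^l\omega|\lesssim_l\langle x\rangle^{-b-l}$ for all $l\ge0$, then*
$$|R(\omega f(v))|\lesssim\langle x\rangle^{-b}y^\alpha\big(e+\langle x\rangle^{-p}y\big).$$

*Proof.* Fix $x$, and evaluate $V_j$, $e$ and $y$ at $x$. We have $e\le y$, and we may assume $y>0$. Put $\kappa=(e/y)^{1/p}$ for (i), and $\kappa=\max\{(e/y)^{1/p},\langle x\rangle^{-1}\}$ for (ii). In both cases $\kappa\le1$. We claim that
$$
|\nabla^lv(x+h)|\lesssim_l\langle h\rangle^{d+1}\,y\,\kappa^{\min\{l,p\}}\qquad(l\ge0). \tag{10}
$$
Write $v_j$ as its convolution with a Schwartz kernel at scale $\mu_j^{-1}$. This gives $|\nabla^lv_j(x+h)|\lesssim\langle h\rangle^{d+1}\mu_j^lV_j$. The same argument for $v$ at scale $1$ gives (10) for $l=0$.

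If $l>p$, then $\sum\mu_j^lV_j\le e\le y\kappa^p$. If $1\le l\le p$, use $V_j\le(\mu_j^{-\nu}e)^{l/p}(\mu_j^{-\delta}y)^{1-l/p}$ to get
$$\sum_j\mu_j^lV_j\le y\kappa^l\sum_j\mu_j^{1-\nu/p-\delta}\lesssim y\kappa^l.$$
This proves (10).

Let $n=\lceil p\rceil-1$. Let $\Pi$ be the Taylor polynomial of degree $n$ of $f:\mathbb R^2\to\mathbb C$ at the point $v(x)$. If $\alpha$ is even, then $\Pi=f$. Otherwise $\nabla^nf$ is homogeneous of degree $p-n\in(0,1]$ and smooth away from $0$, so it is globally Hölder continuous of that order. In both cases, by (10) with $l=1$,
$$|f(v(x+h))-\Pi(v(x+h))|\lesssim\langle h\rangle^Cy^{\alpha+1}\kappa^p.$$

Each term of $\Pi(v(x+h))$ is a coefficient of size $O(y^{\alpha+1-j})$ times a product of $j\le\alpha+1$ real or imaginary parts of $v(x+h)-v(x)$. Differentiate it $n+1$ times in $h$. If $\sum l_i=n+1\ge p$, then $\sum\min\{l_i,p\}\ge p$. So by (10) and the Leibniz rule, the result is $O(\langle h\rangle^Cy^{\alpha+1}\kappa^p)$.

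By Taylor's formula, $f(v(x+h))$ is therefore a polynomial in $h$ plus $O(\langle h\rangle^Cy^{\alpha+1}\kappa^p)$. Applying $R$ gives (i).

For (ii), note that $|\nabla^l\omega(x+h)|\lesssim\langle h\rangle^C\langle x\rangle^{-b}\kappa^l$. The same argument applies with the extra factor $\omega(x+h)$. It gives $|R(\omega f(v))(x)|\lesssim\langle x\rangle^{-b}y^{\alpha+1}\kappa^p$, which implies (ii). ∎

For an envelope $c$, define
$$M_k(c)=\max_{0\le j\le k}2^{-\epsilon(k-j)}\,2^{js_c}c_j\ \le\ |c|_\sigma .$$

**Proposition 8.** *Let $c$ be an envelope with $|c|_\sigma<\infty$, and suppose $[u]_j\le c_j$ for all $j$. Then, for $k\ge k_0$,*
$$
\|\rho_TQ_{>k}F(u)\|_{\mathcal N}\lesssim\|u\|_{Y_T}^\alpha\,c_k, \tag{11}
$$
$$
\sup_{|J|=2^{-mk}}\|1_JP_{>k}F(u)\|_{\mathcal N}\lesssim\big(\|u\|_{Y_T}+M_k(c)\big)^\alpha c_k. \tag{12}
$$

*Proof.* For $k=0$ both bounds follow from (4). Let $k\ge1$.

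*Proof of (11).* Put $v=Q_{\le k}u$. Estimate (6) holds for all translates of $\rho_T$, so Minkowski's inequality gives
$$\|\rho_TQ_{>k}(F(u)-F(v))\|_{\mathcal N}\lesssim\|u\|_{Y_T}^\alpha c_k .$$
For almost every $x$, apply Lemma 7(i) in the variable $2^{mk}t$, with
$$v_j=(Q_{\le j}-Q_{\le j-1})u,\qquad \mu_j=2^{m(j-k)},\qquad 1\le j\le k.$$
We obtain $|Q_{>k}F(v)|\lesssim|x|^{-b}y^\alpha e$. Here $\|y\|_{Y_T}\lesssim\|u\|_{Y_T}$, and by (2),
$$\|e\|_S\lesssim\sum_{j\le k}2^{m\nu(j-k)}c_{j}\lesssim c_k\sum_{j\le k}2^{(m\nu-\beta)(j-k)}\lesssim c_k.$$
Now (4) gives (11).

*Proof of (12).* This time put $v=P_{\le k}u$. Since $|J|\le T$, estimate (4) gives
$$\|1_J(F(u)-F(v))\|_{\mathcal N}\lesssim\|u\|_{Y_T}^\alpha\|1_JP_{>k}u\|_S\le\|u\|_{Y_T}^\alpha c_k .$$
It remains to prove $\|1_JP_{>k}F(v)\|_{\mathcal N}\lesssim M_k(c)^\alpha c_k$.

Apply the scaling of the equation with $\mu=2^{-k}$, and keep the name $v$ for the rescaled function. The interval $J$ now has length $1$, and $P_{>k}$ becomes $R=1-\varphi(|D|)$. The $L^2_x$ norm of $v$ and the $\mathcal N$ norm of $F(v)$ are both multiplied by $2^{ks_c}$. So we must show that
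$$
\|1_JRF(v)\|_{\mathcal N}\lesssim\Lambda^{\alpha+1},\qquad\text{where }\ \Lambda^{\alpha+1}=2^{ks_c}c_k\,M_k(c)^\alpha. \tag{13}
$$

Fix a time. For $1\le j\le k$, let $v_j$ be the rescaling of $(P_{\le j}-P_{\le j-1})u$, and let $\mu_j=2^{j-k}$. Then
$$\|v_j\|_2\lesssim2^{ks_c}c_j\le\min\big\{2^{ks_c}c_k\,\mu_j^{-\beta},\ M_k(c)\,\mu_j^{-s_c-\epsilon}\big\}.$$
Take the geometric mean with weights $\frac1{\alpha+1}$ and $\frac\alpha{\alpha+1}$, and apply Bernstein's inequality. In the notation of Lemma 7,
$$
\|v_j\|_z+\|V_j\|_z\lesssim\Lambda\,\mu_j^{\gamma-N/z}\quad(2\le z\le\infty),\qquad \gamma=\frac{s^*-\beta-\alpha\epsilon}{\alpha+1}. \tag{14}
$$
By (2), $\gamma>0$. This is where the threshold $s^*$ enters.

Split $|x|^{-b}=\varphi(|x|)|x|^{-b}+\omega(x)$. By (14), $\|v\|_\infty\lesssim\Lambda$. By (5), $b<N/r'$. Hence
$$\big\|\varphi(|x|)|x|^{-b}f(v)\big\|_{L^{r',2}}\lesssim\Lambda^{\alpha+1}.$$

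For the other part, (2) gives
$$\theta:=\frac{N/2}{b+(\alpha+1)\gamma+\nu}=\frac{N/2}{N/2+m+\nu-\beta-\alpha\epsilon}<1.$$
Define $z_0,z_1,z_2$ by
$$N/z_0=\theta b,\qquad N/z_1=\theta\gamma,\qquad N/z_2=\theta(\gamma+\nu).$$
Then $1/z_0+\alpha/z_1+1/z_2=1/2$ and $z_1\ge z_2\ge2$. Summing (14) gives $\|y\|_{z_1}+\|e\|_{z_2}\lesssim\Lambda$. Moreover $\langle x\rangle^{-b}\in L^{z_0}$. Also $\langle x\rangle^{-p}\in L^{N/(\theta\nu)}$, so $\|\langle x\rangle^{-p}y\|_{z_2}\lesssim\Lambda$. Lemma 7(ii) and Hölder's inequality now give
$$\|R(\omega f(v))\|_2\lesssim\Lambda^{\alpha+1}.$$
Both bounds are uniform in time and $|J|=1$, so (13) follows. ∎

Take $k_0=0$ and combine Proposition 8 with Lemmas 3, 4 and 6. If $[u]_k\le c_k$ for all $k$, we get
$$
\{\chi_1F(u)\}_k\lesssim|c|_\sigma^\alpha\,c_k\qquad(k\ge0). \tag{15}
$$

## 5. Construction of solutions

**Proposition 9.** *There is $\eta>0$ with the following property. Let $\ell=U(t)\phi+\mathcal DG$, and let $c$ be an envelope with $[\ell]_k+\{G\}_k\le c_k$ for all $k$. Put*
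$$E=\|\rho_T(F(\ell)-G)\|_{\mathcal N},\qquad \tilde c_k=c_k^{(k_0)}+E\min\{1,2^{-\beta(k-k_0)}\},$$
*and assume that*
$$
\|\ell\|_{Y_T}+|\tilde c|_\sigma+\sup_{k\ge k_0}M_k(c)\le\eta. \tag{16}
$$
*Then there is $u=U(t)\phi+\mathcal D\tilde F$, defined on $\mathbb R$, such that*
$$\tilde F=F(u)\ \text{ on }[-T,T],\qquad [u]_k+\{\tilde F\}_k\lesssim c_k+\tilde c_k .$$
*Two solutions obtained in this way with the same $T$ satisfy*
$$
\|1_{[-T,T]}(u_1-u_2)\|_S\lesssim\|\phi_1-\phi_2\|_2. \tag{17}
$$

*Proof.* The sequence $\tilde c$ is an envelope. For $A\ge1$, the set
$$B=\{w\in S:\ [w]_k\le A\tilde c_k\text{ for all }k\}$$
is closed in $S$. For $w\in B$ put
$$u=\ell+w,\qquad H=F(u)-G,\qquad \Phi(w)=\mathcal D(\chi_TH).$$
Then $[u]_k\le c_k+A\tilde c_k$ for all $k$, and this is at most $2A\tilde c_k$ for $k\ge k_0$. By Lemma 4 and (16),
$$\|u\|_{Y_T}+\sup_{k\ge k_0}M_k(c+A\tilde c)\lesssim A\eta.$$

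Suppose that $A(A\eta)^\alpha\le1$. The constants in the next three estimates are then independent of $A$. By (6),
$$\|\rho_TH\|_{\mathcal N}\le E+C(A\eta)^\alpha A\tilde c_0\lesssim\tilde c_0 .$$
By Proposition 8 and the bound on $G$, for $k\ge k_0$,
$$\|\rho_TQ_{>k}H\|_{\mathcal N}+\sup_{|J|=2^{-mk}}\|1_JP_{>k}H\|_{\mathcal N}\lesssim\tilde c_k .$$
We have $\tilde c_k=\tilde c_0$ for $k\le k_0$, and $2^{-\beta(k-k_0)}\tilde c_0\le\tilde c_k$ for $k>k_0$. So Lemmas 6 and 5 give
$$\{\chi_TH\}_k+[\Phi(w)]_k\le C_1\tilde c_k\qquad\text{for all }k .$$

Choose $A=\max\{C_1,1\}$, and then choose $\eta$ small. Then $\Phi(B)\subset B$. By (6), $\Phi$ has Lipschitz constant $O((A\eta)^\alpha)$ in $S$, so it is a contraction. Its fixed point gives $u$, with $\tilde F=G+\chi_TH$. Finally, (17) follows from the Strichartz estimates, (6), and the smallness of $\|u_i\|_{Y_T}$. ∎

For large data, (16) requires $E=o(T^{\sigma/m})$. The next lemma provides this.

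**Lemma 10.** *Let $\mathcal K$ be $\sigma$-tight. There is a constant $C_{\mathcal K}$, and for each $\phi\in\mathcal K$ a function $G$, such that $\ell=U(t)\phi+\mathcal DG$ satisfies $[\ell]_k+\{G\}_k\le C_{\mathcal K}c_k(\phi)$ for all $k$. Moreover, uniformly on $\mathcal K$ as $T\to0$,*
$$\|\ell\|_{Y_T}\to0,\qquad \|\rho_T(F(\ell)-G)\|_{\mathcal N}=o(T^{\sigma/m}).$$

*Proof.* All constants and limits in this proof are uniform on $\mathcal K$. Write $I_h=[-h,h]$ for $0<h\le1$. We will construct $G$ satisfying the envelope bound and
$$
\|P_{>j}\ell\|_Y\to0\quad(j\to\infty),\qquad \|1_{I_h}(F(\ell)-G)\|_{\mathcal N}=o(h^{\sigma/m})\quad(h\to0). \tag{18}
$$
This suffices. Indeed, $\|\ell\|_{Y_T}\le\|P_{>j}\ell\|_Y+C_jT^{(m-b)/(m\alpha)}$ by Bernstein's inequality, which gives the first limit. The second follows because $\|\rho_1(F(\ell)-G)\|_{\mathcal N}$ is bounded, $L>\sigma/m$, and
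$$\rho_T\lesssim T^L\rho_1+\sum_{j\ge0,\ 2^jT\le1}2^{-jL}1_{I_{2^jT}}.$$

*Case I.* Take $G=0$. Lemmas 4 and 5 give the envelope bound and $\|P_{>j}\ell\|_Y\lesssim\|P_{>j}\phi\|_{H^\sigma}\to0$. Since $\|1_{I_h}\ell\|_Y\le\|P_{>j}\ell\|_Y+C_jh^{1/a}$, we have $\|1_{I_h}\ell\|_Y\to0$. By (3) and Hölder's inequality in time,
$$\|1_{I_h}F(\ell)\|_{\mathcal N}\lesssim\|1_{I_h}\ell\|_{L^qL^{r,2}}\lesssim h^{\sigma/m}\|1_{I_h}\ell\|_Y=o(h^{\sigma/m}).$$

*Case II.* Here $\sigma\ge m/2$. Define
$$\ell_0=U(t)\phi,\qquad \ell_{n+1}=\ell_0+\mathcal D(\chi_1F(\ell_n)),\qquad g_n=\ell_n-\ell_{n-1}.$$
By (15), Lemma 5 and induction,
$$[\ell_n]_k+\{\chi_1F(\ell_n)\}_k\le C_nc_k(\phi).$$
We take $G=\chi_1F(\ell_{n-1})$ and $\ell=\ell_n$, for a large fixed $n$. The first part of (18) follows from Lemma 4, (7) and Sobolev embedding.

By the Strichartz estimate, (3), and $H^{m/2}\subset L^{r,2}$,
$$
\|g_{n+1}\|_{L^\infty(I_h;L^2)}\lesssim\|1_{I_h}(F(\ell_n)-F(\ell_{n-1}))\|_{\mathcal N}\lesssim_nh^{1/2}\|g_n\|_{L^\infty(I_h;H^{m/2})}. \tag{19}
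$$
So the second part of (18) follows once we find $n$ with
$$
\|g_n(t)\|_{H^{m/2}}=o\big(|t|^{\sigma/m-1/2}\big)\qquad(t\to0). \tag{20}
$$

Each $g_n$ is bounded in $L^\infty H^\sigma$. Interpolating in (19) gives $\|g_n(t)\|_2\lesssim_n|t|^{\gamma_n}$ for $|t|\le1$, where
$$\gamma_1=0,\qquad \gamma_{n+1}=\frac12+\Big(1-\frac m{2\sigma}\Big)\gamma_n .$$
Note that $\gamma_n\to\sigma/m$.

If $\sigma=m/2$, then $\|g_2(t)\|_{H^\sigma}\lesssim2^{j\sigma}|t|^{1/2}+|c^{(j)}(\phi)|_\sigma$ for every $j$. So (7) gives (20) with $n=2$.

Now let $\sigma>m/2$. Take $\tau\in(0,\sigma)$ such that $\zeta=(\sigma-\tau)/m$ is not an integer, and put $l=\lfloor\zeta\rfloor$. By (7), $c_k(\phi)=o(2^{-k\sigma})$. Interpolation between $L^2$ and $H^\sigma$ therefore gives
$$\|(Q_{\le k}-Q_{\le k-1})g_n\|_{L^\infty H^\tau}\le\varepsilon_k2^{-mk\zeta},\qquad\varepsilon_k\to0 .$$
Subtract from each of these pieces its Taylor polynomial of degree $l$ at $t=0$. By Bernstein's inequality in time, the polynomials sum to an $H^\tau$-valued polynomial $\pi$ of degree at most $l$, and
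$$\|g_n(t)-\pi(t)\|_{H^\tau}\lesssim\sum_{k\ge1}\varepsilon_k2^{-mk\zeta}\min\big\{(2^{mk}|t|)^l,\,(2^{mk}|t|)^{l+1}\big\}=o(|t|^\zeta).$$

On the other hand, $\|g_n(t)\|_{H^\tau}\lesssim_n|t|^{\gamma_n(1-\tau/\sigma)}$. This exponent tends to $\zeta$, so it exceeds $l$ for large $n$. For such $n$ we must have $\pi=0$, and hence
$$\|g_n(t)\|_{H^\tau}=o\big(|t|^{(\sigma-\tau)/m}\big).$$
Apply this with two values $\tau_1<m/2<\tau_2$ and interpolate. This gives (20). ∎

## 6. Proof of Theorem 1

**Uniqueness.** Let $u$ be a solution and $J$ a compact subinterval of its domain. Then $1_Ju\in S$. Also $\|1_JP_{>j}u\|_Y\to0$, by dominated convergence in Case I and by compactness of $u(J)\subset H^\sigma$ in Case II. Since $1_JP_{\le j}u$ is bounded, $\|1_Ju\|_{Y_T}\to0$ as $T\to0$. By (6) and the Strichartz estimates, two solutions that agree at some time therefore agree near that time. This proves uniqueness.

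**Local existence.** Let $\mathcal K$ be $\sigma$-tight. Take $G$ from Lemma 10, and put $c=C_{\mathcal K}\,c(\phi)$. By (7), $2^{js_c}c_j\to0$ uniformly on $\mathcal K$, and hence $M_k(c)\to0$ uniformly. Moreover,
$$|\tilde c|_\sigma\lesssim|c^{(k_0)}|_\sigma+2^{k_0\sigma}E\to0\qquad(k_0\to\infty).$$
So (16) holds with a single $k_0$ for all $\phi\in\mathcal K$.

By (4), $E\lesssim_{\mathcal K}c_0(\phi)$. With $k_0$ now fixed, this gives $\tilde c_k\lesssim_{\mathcal K}c_k(\phi)$. Proposition 9 yields solutions on a common interval $[-T,T]$. They satisfy (17) and
$$
[u]_k+\{\tilde F\}_k\lesssim_{\mathcal K}c_k(\phi). \tag{21}
$$
If also $\phi\in H^s$, then Lemma 4 and (7) give
$$
\sup_t\|P_{>j}u(t)\|_{H^s}\lesssim_{\mathcal K}|c^{(j)}(\phi)|_s\to0\qquad(j\to\infty). \tag{22}
$$
Since $u\in C(\mathbb R;L^2)$, it follows that $u\in C(\mathbb R;H^s)$.

**Proof of (a).** Local existence and uniqueness give a maximal solution in $C(I_{\max};H^\sigma)$, with $I_{\max}$ open. If $J\subset I_{\max}$ is a compact interval containing $0$, then $u(J)$ is $\sigma$-tight. The local result for $\mathcal K=u(J)$ propagates $H^s$ regularity across $J$ in finitely many steps.

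**Proof of (b).** The set $\{\phi_n\}\cup\{\phi\}$ is compact in $H^s$. On a common interval $[-T,T]$, estimate (17) gives convergence in $C_tL^2$. The limit (22) is uniform in $n$, by (7). So the convergence holds in $C_tH^s$.

Let $t_*$ be the supremum of the positive $t\in I_{\max}$ for which convergence holds on $[0,t]$, and suppose $t_*\in I_{\max}$. Choose $t_n\uparrow t_*$ so slowly that $\sup_{[0,t_n]}\|u_n-u\|_{H^s}\to0$. Then $u_n(t_n)\to u(t_*)$ in $H^s$. The local statement for these data extends the convergence beyond $t_*$, a contradiction. Negative times are treated in the same way.

**Small data.** If $\|\phi\|_{H^\sigma}$ is small, then (16) holds with $k_0=0$, $G=0$ and $c=Cc(\phi)$, because $E\lesssim\|\phi\|_{H^\sigma}^\alpha c_0(\phi)$. So the solution exists on $[-1,1]$, and
$$
[u]_k\lesssim c_k(\phi) \tag{23}
$$
with a constant independent of $\phi$.

**Proof of (c).** If $s>\sigma$, bounded subsets of $H^s$ are $\sigma$-tight. The remaining case is $s=0>s_c$. There, scaling with a small $\mu$ depending only on $\|\phi\|_2$ reduces the problem to small data.

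**Proof of (d).** Let $\mu=2^n$. For all large $n$, the rescaled datum $\phi_\mu$ is small in $H^{s_c}$. Its solution exists on $[-1,1]$ and satisfies (23). Hence $u$ exists on $[-\mu^m,\mu^m]$ for all large $n$, so it is global.

The $Y$ norm is scale invariant, the $S$ norm scales like the $L^2$ norm, and $\mu^{s_c}c_{k+n}(\phi_\mu)\le c_k(\phi)$. Undoing the scaling and letting $n\to\infty$, we get
$$\|u\|_Y\lesssim\varepsilon_0,\qquad\|u\|_S\lesssim\|\phi\|_2,\qquad\sup_{t\in\mathbb R}\|P_{>k}u(t)\|_2\lesssim c_k(\phi).$$
The last bound gives $\sup_t\|u(t)\|_{H^s}\lesssim\|\phi\|_{H^s}$, and it gives (22) on all of $\mathbb R$.

By (3) without the weight, $F(u)\in L^{q'}(\mathbb R;L^{r',2})$. So $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. By (22), it converges in $H^s$.

**Proof of (e).** It suffices to consider a local solution satisfying (21). For the mass, integrate
$$\frac d{dt}\|P_{\le k}u\|_2^2=-2\operatorname{Im}\langle P_{\le k}F(u),P_{\le k}u\rangle$$
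and let $k\to\infty$. The passage to the limit is justified by the duality of $L^{q'}L^{r',2}$ and $L^qL^{r,2}$, and the limit vanishes because $F(u)\bar u$ is real.

Now let $s\ge m/2$, so that $c_k(\phi)=o(2^{-mk/2})$. By (5) and Sobolev embedding, $\mathcal H$ is $C^1$ on $H^s$. The function $v=Q_{\le k}u$ belongs to $C^1(\mathbb R;H^s)$ and solves $iv_t+|D|^mv+Q_{\le k}\tilde F=0$. On $[-T,T]$, therefore,
$$\frac d{dt}\mathcal H(v)=\operatorname{Re}\big\langle F(v)-F(u)+Q_{>k}\tilde F,\ v_t\big\rangle .$$
By (6) and (21), the first entry has $\mathcal N$ norm $O(c_k(\phi))=o(2^{-mk/2})$ on $[-T,T]$. Also
$$\|v_t\|_S\lesssim\sum_{j\le k}2^{mj}c_j(\phi)=o(2^{mk/2}).$$
So the variation of $\mathcal H(v)$ over $[-T,T]$ tends to $0$ as $k\to\infty$. Since $v(t)\to u(t)$ in $H^s$, the energy of $u$ is constant. ∎

## 7. Proof of Theorem 2

Put $\tau=m-b+N/z$, and suppose that $u\in L^1(0,T;H^{\tau,z})$. Since $u(0,0)\ne0$, we can choose $t_0\in(0,T)$ such that the bounded continuous function $g=\int_0^{t_0}f(u)\,dt$ satisfies $g(0)\ne0$. Let $v=\int_0^{t_0}u\,dt\in H^{\tau,z}$. Integrating the equation in time gives
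$$
|x|^{-b}g=-i\big(u(t_0)-u(0)\big)-|D|^mv \tag{24}
$$
in the sense of tempered distributions.

Choose an even $\psi\ne0$ with $0\le\hat\psi\in C_c^\infty(\mathbb R^N\setminus\{0\})$. The Fourier transform of $|x|^{-b}$ is a positive multiple of $|\xi|^{b-N}$, so $\int|x|^{-b}\psi\,dx>0$. Test (24) against $\psi_\mu(x)=\mu^{N-b}\psi(\mu x)$, and let $\mu\to\infty$.

By dominated convergence, the left side gives
$$\int|x|^{-b}g(x/\mu)\psi(x)\,dx\longrightarrow g(0)\int|x|^{-b}\psi\,dx\ne0 .$$
The first term on the right gives $O(\mu^{-b})$, because $u$ is bounded. The second gives, up to sign,
$$\big\langle|D|^\tau v,\ \mu^{N/z'}(|D|^{m-\tau}\psi)(\mu\,\cdot)\big\rangle .$$
This tends to $0$, since $|D|^\tau v\in L^z$ and the second entry tends weakly to $0$ in $L^{z'}$. We have reached a contradiction.

For the last assertion, note that $s^*>N/2$. A function in $C([0,T];H^s)$ with $s\ge s^*$ is therefore bounded and continuous, and the case $z=2$ applies. ∎
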